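# Optimal bounds on associated Higgs–photon production in the type-II seesaw model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the one-loop process $e^+e^-\to\gamma h^0$ in the type-II seesaw model with a small triplet vacuum expectation value. Parameter scans have found deviations of up to $\pm25\%$ from the Standard Model (SM), mostly correlated with the $h^0\to\gamma\gamma$ rate. We determine this correlation exactly when all triplet scalars are heavier than $m_*\ge\max(m_h,\sqrt s/2)$. As a function of the diphoton amplitude, the dominant production amplitude fills a region bounded by four explicit straight lines, none of which can be improved. At $\sqrt s=240$ GeV, an SM diphoton width confines the cross section to $0.97$–$1.09$ times its SM value, up to a remainder below $0.01$. Present data confine it to $0.95$–$1.37$. We locate the window in which the positive correlation fails and find the largest enhancement for a bounded mass splitting. We also show that vacuum stability and unitarity exclude a sign-reversed diphoton amplitude in this mass range.

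## 1 Introduction

The Higgs boson found at the LHC [1] has so far behaved as the SM predicts, but the SM leaves neutrinos massless. The type-II seesaw model [2], or Higgs Triplet Model (HTM), gives them mass through one scalar triplet. Its charged members $H^\pm$ and $H^{\pm\pm}$ modify the loop-induced $h^0\gamma\gamma$ and $h^0\gamma Z$ vertices. A lepton collider probes these vertices off shell in $e^+e^-\to\gamma h^0$ [3,4] and $e^-\gamma\to e^-h^0$.

Rahili, Arhrib and Benbrik [5] scanned the HTM with $v_\Delta=\mu=1$ GeV. They found effects of up to $\pm25\%$ and a mainly positive correlation with the diphoton rate. In the inert triplet model, Kanemura, Mawatari and Sakurai [6] found an enhancement by a factor of six to eight with an SM-like diphoton rate. A positive correlation was also reported after adding a second doublet [7].

More recently, Boniotti et al. [8] expressed the cross section through the two on-shell couplings, assuming new particles much heavier than $\sqrt s$. They showed that it can resolve the signs of these couplings, and the FCC-ee sensitivity was estimated in [9]. For Higgs decays, it is known that the $H^\pm$ and $H^{\pm\pm}$ loops can cancel [10], and that the $\gamma\gamma$ and $\gamma Z$ rates can be anticorrelated [11]. The reach of precise diphoton data is studied in [12].

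A scan does not establish which values are impossible, and the heavy-mass expansion fails near the pair threshold. In this work we find the complete set of attainable amplitudes, with the full mass dependence, for all spectra in which the triplet scalars cannot be pair produced. The main result is Theorem 1. Its proof uses classical sign criteria for power series, due to Kaluza [13] and Jurkat [14].

Section 2 presents the model and Sec. 3 the constraints. We derive the amplitudes in Sec. 4.1, prove the bounds and convert them into cross sections in Sec. 4.2, and conclude in Sec. 5.

## 2 Model framework

In the conventions of [5,15], the potential of the doublet $\Phi$ and the triplet $\Delta$ is

$$
\begin{aligned}
V={}&\mu_\Phi^2\Phi^\dagger\Phi+\mu_\Delta^2\,{\rm Tr}\,\Delta^\dagger\Delta+(\mu\,\Phi^Ti\tau_2\Delta^\dagger\Phi+{\rm h.c.})+\tfrac{\lambda}{4}(\Phi^\dagger\Phi)^2\\
&+\lambda_1\Phi^\dagger\Phi\,{\rm Tr}\,\Delta^\dagger\Delta+\lambda_2({\rm Tr}\,\Delta^\dagger\Delta)^2+\lambda_3{\rm Tr}(\Delta^\dagger\Delta)^2+\lambda_4\Phi^\dagger\Delta\Delta^\dagger\Phi .
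\end{aligned}\tag{1}
$$

We take $v_\Delta,\mu\to0$ at fixed masses and neglect the triplet Yukawa couplings. Our observables are even under $\Delta\to-\Delta$, so the omitted terms are of second order in $v_\Delta/v$ and in the neutral mixing angle. These are small unless $H^0$ and $h^0$ are nearly degenerate.

In this limit $h^0$ has SM tree-level couplings, $m_h^2=\lambda v^2/2$, and

$$
u\equiv m_{H^{\pm\pm}}^2=\mu_\Delta^2+\tfrac12\lambda_1v^2,\qquad 
w\equiv m_{H^\pm}^2=u+\tfrac14\lambda_4v^2,\qquad 
m_{H^0}^2=m_{A^0}^2=2w-u. \tag{2}
$$

A charged scalar $S$ couples through ${\cal L}\supset-2(m_S^2-\mu_\Delta^2)\,h^0S^\dagger S/v$. The relevant parameters are therefore $u$, $w$ and $\mu_\Delta^2$.

## 3 Theoretical and experimental constraints

- **Mass floor.** We assume
$$u\ge m_*^2,\qquad w\ge m_*^2,\qquad 2w-u\ge m_*^2,\qquad m_*\ge\max(m_h,\sqrt s/2).\tag{3}$$
Direct LHC limits depend on the decay modes and exclude much of the low-mass region [17]. We do not impose them, but they can be accounted for by raising $m_*$.

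- **Unitarity.** The partial-wave condition $|a_0|\le1$ in the singlet two-triplet channel gives $4\lambda_2+3\lambda_3\le8\pi$ [15]. Hence $\lambda_\Delta\equiv\min(\lambda_2+\lambda_3,\lambda_2+\lambda_3/2)\le2\pi$.

- **Vacuum stability.** Boundedness from below requires $\lambda_\Delta\ge0$. As in [6], we ask that the electroweak vacuum be the global tree-level minimum. Its energy is $-m_h^2v^2/8$. For $\mu_\Delta^2<0$, the potential at $\Phi=0$ reaches $-\mu_\Delta^4/4\lambda_\Delta$. Together with unitarity, this gives
$$\mu_\Delta^2\ge-\sqrt\pi\,m_hv>-3.5\,m_h^2.\tag{4}$$
Conversely, let $X=\Phi^\dagger\Phi-v^2/2$ and $T={\rm Tr}\,\Delta^\dagger\Delta$. For $\lambda_4\ge0$,
$$V-V_{\rm EW}\ge\tfrac\lambda4X^2+\lambda_1XT+\lambda_\Delta T^2+uT,$$
so $\lambda_1^2\le\lambda\lambda_\Delta$ is sufficient for stability.

- **Precision data.** For small $v_\Delta$, electroweak data limit the charged mass splitting to about 40 GeV [16]. For the diphoton amplitude relative to the SM we use $|\kappa_{\gamma\gamma}|=1.049\pm0.029$, as quoted in [8].

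Theorem 1 assumes only (3) and a mild restriction on the diphoton amplitude. The other constraints enter where stated.

## 4 $e^+e^-\,(e^-\gamma)\to\gamma h^0\,(e^-h^0)$ in the type-II seesaw model

### 4.1 Processes

Let $R_{\gamma h}$ and $R_{\gamma\gamma}=\kappa_{\gamma\gamma}^2$ be the $e^+e^-\to\gamma h^0$ cross section and the diphoton width, each divided by its SM value.

The only new one-loop contributions are the charged-scalar triangle and seagull diagrams of the $h^0\gamma V^*$ vertex, with $V=\gamma,Z$. They are finite and gauge invariant by themselves [4,6]. For photon momentum $k$ and $V^*$ momentum $q$, they multiply the structure $k\cdot q\,g^{\mu\nu}-q^\mu k^\nu$. Their coefficient for $V=\gamma$ is proportional to $\sum_SQ_S^2(m_S^2-\mu_\Delta^2)F(q^2,m_S^2)$, where

$$
F(q^2,m^2)=24\int_0^1\!da\int_0^{1-a}\!db\,\frac{ab}{m^2-ab\,m_h^2-a(1-a-b)q^2}.
$$

Substituting $b=(1-a)\omega$ and symmetrizing under $a\to1-a$ gives

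$$
F=\left\langle\frac1{m^2-\xi\,[\omega m_h^2+(1-\omega)q^2]}\right\rangle,\qquad \xi=a(1-a). \tag{5}
$$

The average is over independent $a,\omega\in[0,1]$ with probability densities $6a(1-a)$ and $2\omega$. With $\sin^2\theta_q=q^2/4m^2$ and $\sin^2\theta_h=m_h^2/4m^2$, it takes the standard closed form

$$
F=\frac{12}{(q^2-m_h^2)^2}\Big[q^2-m_h^2-4m^2(\theta_q^2-\theta_h^2)-2q^2(\theta_q\cot\theta_q-\theta_h\cot\theta_h)\Big].\tag{6}
$$

Label $H^\pm$ by 1 and $H^{\pm\pm}$ by 2, and define

$$
G(m^2)=\frac1{F(0,m^2)},\qquad r(m^2)=\frac{F(q^2,m^2)}{F(0,m^2)},\qquad x_S=\frac{m_S^2-\mu_\Delta^2}{G_S}.
$$

In this normalization the SM $W$ and top loops contribute $3(-8.33+1.84)\simeq-19.5$ to $h^0\to\gamma\gamma$. Therefore

$$
\kappa_{\gamma\gamma}=1-\frac{y}{19.5},\qquad y\equiv4x_2+x_1. \tag{7}
$$

The ratio of the $Z$ coupling to the photon coupling is $z_L=\cot2\theta_W$ for both $e_L$ and $H^{\pm\pm}$. It is $z_R=-\tan\theta_W$ for both $e_R$ and $H^\pm$. Set $P=q^2/(q^2-m_Z^2)$. For electron chirality $\chi$, the triplet adds to the amplitude $-{\cal A}_\chi/19.5$ times the SM photon-pole term, where

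$$
{\cal A}_\chi=4(1+Pz_\chi z_L)\,r_2x_2+(1+Pz_\chi z_R)\,r_1x_1. \tag{8}
$$

Here $q^2=s$ for $e^+e^-\to\gamma h^0$ and $q^2=t$ for $e^-\gamma\to e^-h^0$.

We will bound the combination

$$
{\cal A}=4r_2x_2+k\,r_1x_1,\qquad 0\le k\le\tfrac12, \tag{9}
$$

where $k$ now denotes a numerical weight. With $s_W^2=0.223$ we have $z_L=0.665$ and $z_R=-0.536$. The dominant amplitude ${\cal A}_L$ is then a positive multiple of (9) for $1\le P\le2.8$, which covers every $\sqrt s>m_h$.

From now on we use units $m_*=1$. Thus $m_h^2\le1$ and $m^2\ge1$, and we take $0\le q^2\le4$ unless stated otherwise.

**Lemma 1.** *There are coefficients $b_n,c_n\ge0$ such that*

$$
G(m^2)=m^2-\sum_{n\ge1}b_n\,m^{2-2n},\qquad r(m^2)=1+\sum_{n\ge1}c_n\,m^{-2n}.
$$

*Proof.* Expanding (5) gives $m^2F=\sum_nM_n(q^2)\,m^{-2n}$, with

$$
M_n(q^2)=\frac{2\langle\xi^n\rangle}{(n+1)(n+2)}\sum_{i=0}^n(n+1-i)\,q^{2i}m_h^{2(n-i)}.
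$$

The numbers $p_n=M_n(0)$ are moments of a positive variable. By the Cauchy–Schwarz inequality, $p_n/p_{n-1}$ is nondecreasing. The ratio

$$
\frac{M_n(q^2)}{p_n}=\sum_{i=0}^n\Big(1-\frac i{n+1}\Big)\Big(\frac{q^2}{m_h^2}\Big)^i
$$

is also nondecreasing in $n$.

We now use the argument behind the criteria of [13,14]. If $a_n=\sum_{j=0}^nd_jp_{n-j}$, then for $n\ge1$

$$
\frac{d_n}{p_n}=\frac{a_n}{p_n}-\frac{a_{n-1}}{p_{n-1}}+\sum_{j=1}^{n-1}d_j\Big(\frac{p_{n-1-j}}{p_{n-1}}-\frac{p_{n-j}}{p_n}\Big).
$$

Every parenthesis is nonnegative. By induction, $d_n\ge0$ for all $n\ge1$ if $a_n/p_n$ is nondecreasing, and $d_n\le0$ if it is nonincreasing. The choice $a_n=M_n(q^2)$ gives $c_n\ge0$, and the choice $a_n=\delta_{n0}$ gives $b_n\ge0$.

The convolution then implies $c_n\le M_n(q^2)$ and $b_n\le p_n$. Since $F(4,1)$ is finite, both series converge for $m^2\ge1$. ∎

In particular, $r$ decreases from $r_*\equiv r(1)\equiv1+\rho$ to 1 as the mass grows.

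**Lemma 2.** *The following hold.*

*(a) $G$ is concave, $1\le G'\le5/4$, and $m^2-0.14\le G\le m^2$.*

*(b) $\rho\le3/4$.*

*(c) $r(m^2)-1\le\rho\big/\big[1+(1+\rho/2)(m^2-1)\big]$.*

*Proof.* We use $M_1=(2m_h^2+q^2)/15$ and $M_2=(3m_h^4+2m_h^2q^2+q^4)/140$.

(a) Concavity, $G'\ge1$ and $G\le m^2$ follow from Lemma 1. Since $\xi\omega m_h^2\le1/4$, we have $b_n\le p_n\le\frac3{140}4^{2-n}$ for $n\ge2$. Hence $G'\le1+\frac3{140}\cdot\frac{16}9<\frac54$. Next, $F(0,1)$ increases with $m_h^2$ and equals $12(\pi^2/9-1)<1.16$ at $m_h^2=1$. Thus $G(1)>0.86$, and $G'\ge1$ gives the lower bound.

(b) By (5), $F(q^2,1)\le F(4,1)$, and the latter is convex in $m_h^2$. By (6), it equals $\frac34(12-\pi^2)<1.6$ at $m_h^2=0$, and $\frac43(3-8\pi^2/9+4\pi/\sqrt3)<1.98$ at $m_h^2=1$. Therefore

$$F(q^2,1)\le1.6+0.38\,m_h^2\le\tfrac74\big(1+\tfrac2{15}m_h^2\big)\le\tfrac74F(0,1).$$

(c) The first two coefficients satisfy

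$$c_1=\frac{q^2}{15}\le\frac4{15},\qquad c_2=\frac{q^4+2m_h^2q^2}{140}-\frac{2m_h^2q^2}{225}\ge\frac85c_1^2.$$

Let $\rho'=\rho-c_1\ge c_2$. Then

$$\rho^2=c_1^2+\rho'(c_1+\rho)\le\big(\tfrac58+\tfrac4{15}+\tfrac34\big)\rho'\le2\rho'.$$

With $x=1/m^2$, Lemma 1 now gives

$$
r-1\le c_1x+\rho'x^2\le\rho x\big[1-\tfrac\rho2(1-x)\big]\le\frac{\rho x}{1+\frac\rho2(1-x)},
$$

which is the claim. ∎

### 4.2 Results

We first settle the sign of the diphoton amplitude.

**Proposition 1.** *Suppose that both charged scalars have mass at least $m_h$ and that (4) holds. Then $R_{\gamma\gamma}\ge0.64$ implies $y\le4$, and in particular $\kappa_{\gamma\gamma}>0$.*

*Proof.* Take $m_*=m_h$. By (4) and Lemma 2(a), $x_S\le(m_S^2+3.5)/(m_S^2-0.14)<5.24$. Hence $y<26.2$. For $4<y<26.2$, Eq. (7) gives $-0.35<\kappa_{\gamma\gamma}<0.8$, so $R_{\gamma\gamma}<0.64$. ∎

The large enhancement of [6] arises when the scalar loops overwhelm the SM diphoton amplitude and reverse its sign. Proposition 1 shows that this requires a charged scalar lighter than $h^0$. We can therefore restrict attention to $y\le4$.

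**Theorem 1.** *Let $0\le q^2\le4m_*^2$, $0\le k\le1/2$ and $y\le4$. For every spectrum satisfying (3),*

$$
\boxed{\;k+\min\{y-1,\;r_*(y-1)\}\;\le\;{\cal A}\;\le\;\max\Big\{\frac{r_*(4+k)}5\,y,\;\frac{(2+k)y+2(1-k)}3\Big\}\;}\tag{10}
$$

*At each fixed $y$, every value strictly between the two bounds is attained, so neither can be improved under these hypotheses.*

The only loop quantity in (10) is $r_*$. At threshold, with $\sqrt s=2m_*=2m_h$, Eq. (6) gives $r_*=1.704$. The heavy-mass approximation would set it to 1.

*Proof.* Let $D=4G_1+G_2$. Eliminating $\mu_\Delta^2$ by means of $G_1x_1-G_2x_2=w-u$ and (7), we find

$$
x_1=\frac{yG_2+4(w-u)}D,\qquad {\cal A}=r_2y-(r_2-kr_1)\,x_1. \tag{11}
$$

Equivalently, ${\cal A}=Ky+B$, where

$$
K=p\,r_2+k(1-p)\,r_1,\qquad p=\frac{4G_1}D,\qquad B=\frac{4(u-w)(r_2-kr_1)}D. \tag{12}
$$

Lemma 2(b) gives $r_2-kr_1\ge1/8>0$. We abbreviate

$$
\bar K=\frac{4+k}5,\qquad K_*=r_*\bar K,\qquad K_\infty=\frac{2+k}3,\qquad B_\infty=\frac{2(1-k)}3,\qquad \Gamma=K_*-K_\infty>0.
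$$

The upper bound in (10) is then $\max\{K_*y,\;K_\infty y+B_\infty\}$.

*Lower bound.* Lemma 2(a) and $y\le4$ give $(y-1)G_2+4(w-G_1)\le3u+0.56\le4u$. This is equivalent to $x_1\le1$. By (11), ${\cal A}\ge r_2(y-1)+kr_1$. The bound follows because $1\le r_S\le r_*$.

*Upper bound for $w\ge u$.* Here $B\le0$ and $p\ge4/5$, so $K\ge\bar K\ge K_\infty$. For $y\le0$ this gives ${\cal A}\le K_\infty y$. For $0\le y\le4$, the bound $G'\le5/4$ gives

$$
x_1-\frac y5=\frac{4\,[5(w-u)-y(G_1-G_2)]}{5D}\ge0 .
$$

Hence ${\cal A}\le(4r_2+kr_1)y/5\le K_*y$.

*Upper bound for $u>w$.* Put $d=u-w$ and $\tau=6d/D$. The floor on the neutral mass gives $w\ge1+d$ and $u\ge1+2d$. By Lemma 2(a), $G_1\ge\frac67+d$ and $G_2\ge G_1+d$. Thus $D\ge\frac{30}7+6d$, which means

$$
0<\tau<1,\qquad d\ge\frac57\,\frac\tau{1-\tau}. \tag{13}
$$

Since $5G_2=D+4(G_2-G_1)\ge D+4d$, we have

$$
p\le p_\tau\equiv\tfrac45(1-\tau)+\tfrac23\tau .
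$$

Concavity of $G$ and $w\ge(1+u)/2$ give $G_2\le2G_1$, so $p\ge2/3$. It follows that $K_\infty\le K\le K_*$. Moreover $r_1\ge r_2$, so $B\le B_\infty\tau r_2$.

The key inequality is

$$
K+\Gamma\tau r_2\le K_*. \tag{14}
$$

Suppose it holds, and set $\vartheta=(K_*-K)/\Gamma\in[0,1]$. Then $B\le\vartheta B_\infty$, and so

$$
{\cal A}\le(1-\vartheta)\,K_*y+\vartheta\,(K_\infty y+B_\infty).
$$

This convex combination is at most the upper bound in (10).

To prove (14), note that $K$ increases with $p$ and that $p_\tau+k(1-p_\tau)=(1-\tau)\bar K+\tau K_\infty$. It therefore suffices to show

$$
(p_\tau+\Gamma\tau)(r_2-1)+k(1-p_\tau)(r_1-1)\le(1-\tau)\rho\bar K. \tag{15}
$$

Let $\nu=\frac57(1+\rho/2)<1$, $E_1=1-\tau+\nu\tau$ and $E_2=1-\tau+2\nu\tau$. Lemma 2(c) and (13) give $r_S-1\le\rho(1-\tau)/E_S$. Using $E_1\ge E_2/2$, we obtain

$$
\begin{aligned}
\frac{p_\tau+\Gamma\tau}{E_2}+\frac{k(1-p_\tau)}{E_1}-\bar K
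&=\frac\tau{E_2}\Big(\frac23+\Gamma-\frac{8\nu}5\Big)+\frac{k\tau}{E_1}\Big(\frac13-\frac\nu5\Big)\\
&\le\frac\tau{E_2}\Big[\frac k3-\frac{3-2\rho}7\,\bar K\Big].
\end{aligned}
$$

For $\rho\le3/4$ and $k\le1/2$, the last bracket is at most $k/3-3(4+k)/70<0$. This proves (15).

*Optimality.* For any $u$ and $w$, one can choose $\mu_\Delta^2$ to give the required $y$. Equation (11) then produces the four lines as follows.

| Spectrum | ${\cal A}$ |
|---|---|
| $u=1$, $w\to\infty$ | $k+r_*(y-1)$ |
| $w\to\infty$, then $u\to\infty$ | $k+y-1$ |
| $u=w=1$ | $K_*y$ |
| $u=2w-1\to\infty$ | $K_\infty y+B_\infty$ |

The domain (3) is connected and ${\cal A}$ is continuous on it, so all intermediate values occur. ∎

Taking $q^2=0$ and $k=0$ in (10) gives a bound that we use below:

$$
\frac{y-2}3\le x_1\le1. \tag{16}
$$

Three of the four lines are approached only at large mass splitting, which unitarity and precision data cut off. Negative ${\cal A}$ enhances the cross section, so the next result gives the largest enhancement when the splitting is limited.

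**Theorem 2.** *In addition to the hypotheses of Theorem 1, let $y\le0$ and $m_{H^\pm}-m_{H^{\pm\pm}}\le\delta$, with $\delta>0$. Let hats denote values at $m_{H^{\pm\pm}}=m_*$ and $m_{H^\pm}=m_*+\delta$, with the same $y$. Then*

$$
{\cal A}\ge r_*y-(r_*-k\hat r_1)\max(\hat x_1,0).\tag{17}
$$

*If $\hat x_1\ge0$, this spectrum attains the bound.*

*Proof.* If $x_1\le0$, Eq. (11) gives ${\cal A}\ge r_*y$ and we are done. Otherwise $w>u$. It then suffices to show that $x_1$ and $r_2-kr_1$ are both largest at the hatted point.

First increase $w$ at fixed $u$. The factor $r_2-kr_1$ increases. Also $\partial_wx_1=4(1-x_1G_1')/D>0$, because concavity gives

$$x_1G_1'\le\frac{4(w-u)G_1'}D\le\frac{4(G_1-G_2)}D<1.$$

We may therefore set $u=m^2$ and $w=(m+\delta)^2$. As $m$ increases, the following hold.

- The factor $r_2-kr_1=1-k+\sum_nc_n[m^{-2n}-k(m+\delta)^{-2n}]$ decreases term by term.
- The ratio $(w-u)/D$ decreases. Indeed, $(4w+u)/(w-u)$ increases, and so does $D/(4w+u)$, since $m^2-G(m^2)$ is positive and nonincreasing.
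- The ratio $G_2/D$ increases. Indeed, $d\ln G(m^2)/dm=(2/m)\,G'\,(m^2/G)$ is a product of positive nonincreasing factors, so $G_1/G_2$ decreases.

Since $y\le0$, the last two statements show that $x_1$ decreases with $m$. Both maxima are therefore at $m=1$. ∎

**Cross sections.** The left-handed cross section is a quadratic function of the single real number ${\cal A}_L$. Theorem 1 thus determines its range at every energy $m_h<\sqrt s\le2m_*$.

For numerical values we turn to unpolarized beams at $\sqrt s=240$ GeV, where the interference with the full SM amplitude, including boxes, is available. Ref. [8], Eq. (23), rescales the photon and $Z$ pole residues by $1+\epsilon_\gamma$ and $1+\epsilon_Z$ and obtains

$$
R_{\gamma h}=1+0.909\,\epsilon_\gamma+1.454\,\epsilon_Z+0.538\,\epsilon_\gamma^2+0.146\,\epsilon_\gamma\epsilon_Z+0.873\,\epsilon_Z^2. \tag{18}
$$

Its inputs are $m_h=125.2$ GeV and $s_W^2=0.2232$, and $P=1.169$ at this energy. We neglect the $Z$ width and the small imaginary parts of the residues.

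In units of the photon-pole term, this rescaling shifts the chiral amplitudes by $e_\chi=\epsilon_\gamma+nPz_\chi\epsilon_Z$, where $n$ is the ratio of the two SM couplings. The quadratic part of (18) must be proportional to $e_L^2+e_R^2$. Its $\epsilon_\gamma^2$ and $\epsilon_Z^2$ terms give $nP=2.110$, which reproduces the mixed coefficient $0.146$ as a check. Equation (18) becomes

$$
R_{\gamma h}=1+0.980\,e_L-0.071\,e_R+0.269\,(e_L^2+e_R^2).
$$

The triplet contribution is real and independent of angle, so this formula applies with $e_\chi=-{\cal A}_\chi/19.5$, without any expansion in $s/m_S^2$. Rotating $(e_L,e_R)$ so that one axis lies along the linear term gives

$$
R_{\gamma h}=1-0.0741\,{\cal A}+0.00153\,{\cal A}^2+R_\perp,\qquad k=0.330, \tag{19}
$$

$$
R_\perp=0.269\,\big[0.691\,r_2(y-x_1)+1.374\,r_1x_1\big]^2/19.5^2 .
$$

The remainder $R_\perp$ is small. For $|y|\le2.1$, Eq. (16) confines $(y,x_1)$ to a trapezoid. Consider separately the sum of the positive terms and the sum of the negative terms in the bracket. With $r_S$ replaced by $r_*\le1.54$, the modulus of each sum is convex in $(y,x_1)$, and at the four corners it is below $3.7$. Hence $0\le R_\perp<0.01$.

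Table 1 follows from (6), (7), (10) and (19).

**Table 1.** Range of $R_{\gamma h}-R_\perp$ at $\sqrt s=240$ GeV over all spectra satisfying (3).

| $R_{\gamma\gamma}$ | $m_*=m_h$, $r_*=1.539$ | $m_*=200$ GeV, $r_*=1.119$ | $m_*=400$ GeV, $r_*=1.025$ |
|---|---|---|---|
| 0.9 | 0.90–0.98 | 0.91–0.98 | 0.91–0.98 |
| 1.0 | 0.97–1.09 | 0.97–1.06 | 0.97–1.05 |
| 1.1 | 1.02–1.21 | 1.02–1.14 | 1.02–1.13 |
| 1.2 | 1.08–1.33 | 1.08–1.23 | 1.08–1.20 |

The measured diphoton rate corresponds, at two standard deviations, to $-2.09\le y\le0.18$. For $m_*=m_h$, and including $R_\perp$, we find

$$
0.95<R_{\gamma h}<1.37. \tag{20}
$$

A suppression by 25% would require $R_{\gamma\gamma}\lesssim0.74$ and is therefore excluded in this mass range.

With $\delta=40$ GeV and $m_*=m_h$, Theorem 2 gives ${\cal A}\ge1.404\,y-0.465$ for $-3.4\le y\le0$. The upper limit in (20) then drops to $1.28$. The value $1.27$ is reached at $\lambda_1=-0.25$ and $\lambda_4=0.77$. This point has a stable vacuum for $\lambda_3=2\lambda_2=0.2$ by the criterion of Sec. 3.

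**Sign of the correlation.** The interference term in (19) has the sign of $R_{\gamma\gamma}-1$ when ${\cal A}$ has the sign of $y$. By Theorem 1, opposite signs occur for some spectrum precisely when

$$
-\frac{2(1-k)}{2+k}<y<1-\frac k{r_*},\qquad y\ne0. \tag{21}
$$

For $m_*=m_h$ this window is $0.92<R_{\gamma\gamma}<1.06$. Outside it, the positive correlation seen in [5] holds for the interference term of every spectrum satisfying (3).

The failure inside the window does not require extreme parameters. Whenever $m_{H^\pm}>m_{H^{\pm\pm}}$, Eq. (12) has $B<0$. Any small $y$ with $0<y<-B/K$ then gives $R_{\gamma\gamma}<1<R_{\gamma h}$. For example, the spectrum above with a 40 GeV splitting has $R_{\gamma h}=1.035$ at $R_{\gamma\gamma}=1$, and $R_{\gamma h}=1.014$ at $R_{\gamma\gamma}=0.98$.

**The channels $e^-\gamma\to e^-h^0$ and $h^0\to\gamma Z$.** By (5), $r$ is increasing and convex in $q^2$. Lemma 2(b) therefore gives

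$$|r-1|\le\frac{3|q^2|}{16m_*^2}\le\frac{0.1\,|q^2|}{m_Z^2}\qquad\text{for all }q^2\le4m_*^2 .$$

For $q^2=t<0$ we have $0<r\le1$, and the coupling factors in (8) differ from 1 by at most $0.45|t|/m_Z^2$. Equation (16) gives $4|x_2|+|x_1|\le|y|+2$. Hence

$$
|{\cal A}_\chi(t)-y|\le0.55\,(|y|+2)\,\frac{|t|}{m_Z^2}. \tag{22}
$$

The forward photon-pole peak of $e^-\gamma\to e^-h^0$ is known to measure the diphoton coupling [18]. Equation (22) bounds the triplet correction to this relation uniformly in the masses. We do not claim that it is optimal.

For the decay, $\kappa_{\gamma Z}-1=-(4z_Lr_2x_2+z_Rr_1x_1)/(19.5\,n)$, with $n\simeq1.8$ and $r_S\le1.1$ at $q^2=m_Z^2$. For $|y|\le2.1$, Eq. (16) gives $|\kappa_{\gamma Z}-1|<0.09$. Together with Proposition 1, this excludes all three sign-reversed solutions of [8] in the present mass range.

## 5 Conclusions

We have determined the relation between $e^+e^-\to\gamma h^0$ and $h^0\to\gamma\gamma$ in the type-II seesaw model for all triplet spectra above $\max(m_h,\sqrt s/2)$. The attainable amplitudes fill the region (10), which depends on the loop functions only through $r_*$. At 240 GeV this fixes the range of the unpolarized cross section at a given diphoton width to within $0.01$.

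The positive correlation suggested by scans holds outside the window (21) and can fail inside it. Present diphoton data allow at most a 5% suppression and a 37% enhancement. The latter falls to 28% when the charged splitting is at most 40 GeV.

These results hold at one loop and at leading order in $v_\Delta/v$, and the numerical rates use the SM input (18). They do not cover scalars below the mass floor, which form part of the scans in [5,6]. A measurement outside the band would therefore point to such a light scalar, to sizeable mixing or higher-order effects, or to physics beyond the minimal triplet model.
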